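\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{DENSITY OF KINKS AFTER A QUENCH IN A NONLINEAR UNDERDAMPED SYSTEM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\bf A linear quench in the one dimensional $\phi^4$ model with inertia is
solved rigorously in the weak noise limit, with the cubic term retained.
Kinks form with density $\sqrt{\mu/\lambda}/2\pi$, where $\mu$ is the quench
rate, $\gamma$ the viscosity, $T$ the temperature and
$\frac43\lambda^3+\gamma\lambda^2=\mu\ln(\mu/2T)$. The domains survive the
subsequent nonlinear oscillations if $1/\gamma$ is shorter than their size by
any power of this logarithm. Slow underdamped quenches obey the third root
law, and there is no square root regime.}
\end{abstract}
\maketitle

A system driven through a second order phase transition at a finite rate is
left with topological defects. Kibble \cite{kibble} bounded their separation
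by causality and Zurek \cite{zurek} estimated it from critical slowing down,
see the review \cite{review}. The usual testing ground is the one dimensional
$\phi^4$ model with viscosity $\gamma$ and quench time $\tau$. Laguna and
Zurek \cite{lz} found a density of kinks $n\sim\tau^{-1/4}$ for overdamped and
$n\sim\tau^{-1/3}$ for underdamped dynamics. Dziarmaga \cite{dz} argued that
underdamped quenches slower than $1/\gamma$ give $n\sim\tau^{-1/2}$ instead.
The sharpest results known to us are due to Moro and Lythe \cite{ml}. They
solved the linearized equation and counted its zeros at the moment when the
cubic term becomes important. This gave the exponents $1/3$ and $1/4$ with
prefactors and logarithms, and their simulations showed no exponent $1/2$.
Recent numerical work \cite{sz} finds the same two exponents.

The linear calculation stops before there are any kinks. With inertia it is
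not obvious that its zeros become the domain walls. The field oscillates many
times before it settles down, such oscillations are unstable against
inhomogeneous perturbations \cite{felder}, and at low viscosity the number of
zeros is seen to bounce back \cite{ml}. Formation of interfaces from random
initial data was proved by Hairer, L\^e and Rosati \cite{hlr} for the
parabolic equation which, unlike ours, has a comparison principle. For the
hyperbolic equation there are theorems on the slow motion of kinks which are
already present \cite{folino}.

In this paper we follow the nonlinear stochastic equation from the symmetric
phase until the oscillations have died out. What makes this possible is that
the instability filters the noise into an analytic function of position. The
resonance consumes the domain of analyticity at a speed of order one, up to
logarithms. If friction removes the oscillations before this domain is used
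up, the pattern of domains cannot change.

We take the model of Ref.~\cite{dz} on the infinite line,
\begin{equation}\label{model}
\ddot\phi+\gamma\dot\phi=\phi''-2a(t)\phi-2\phi^3+\eta\;,\qquad
\langle\eta(t,x)\eta(t',x')\rangle=2\gamma T\delta(t-t')\delta(x-x')\;,
\end{equation}
where $\eta$ is a centered Gaussian noise and $a(t)=A(1-t/\tau)$ decreases
from $A$ to $-1$. At $t=0$ the field is in harmonic thermal equilibrium:
$\phi$ and $\dot\phi$ are independent Gaussian fields with spectral densities
$T/(2A+k^2)$ and $T$ with respect to $dk/2\pi$. Define $\mu$, $L$, $\lambda>0$
and $\ell$ by
\begin{equation}\label{defs}
\mu=\frac{2A}{\tau}\;,\qquad L=\ln\frac{\mu}{2T}\;,\qquad
\frac43\lambda^3+\gamma\lambda^2=\mu L\;,\qquad
\ell=2\sqrt{\frac{\lambda}{\mu}}\;.
\end{equation}
By the weak noise limit we mean any sequence of parameters such that, for
some fixed $K$,
\begin{equation}\label{limit}
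L\to\infty\;,\qquad 0\le\gamma^3\le K\mu L\;,\qquad
1\le\mu\tau^3\le e^{o(L)}\;,\qquad \lambda(\lambda+\gamma)\le1\;.
\end{equation}
The last condition ensures that the field saturates before the ramp ends.
Both regimes of Ref.~\cite{dz}, $\tau\ll1/\gamma$ and
$1/\gamma\ll\tau\ll A/\gamma^3$, are included.

A thermal field is rough and has infinitely many zeros, so kinks must be
counted with a finite resolution $r$. We use the mean density of sign changes
on a grid of mesh $r$,
\begin{equation}
n_r(t)=r^{-1}\,{\rm Prob}\,[\phi(t,0)\phi(t,r)<0]\;.
\end{equation}
Given a time $t_*>\tau$, put $\sigma=\int_{t_*}^t\sqrt{2|a|}\,dt'$ and
$\kappa=\gamma/\sqrt{2|a(t_*)|}$, and let $\nu>0$ solve $\nu^2+\kappa\nu=1$.
The motion of a homogeneous field off the top of the barrier defines functions
$h$ and $H$,
\begin{equation}\label{h}
h''+\kappa h'=h-h^3\;,\qquad
\lim_{\theta\to-\infty}e^{-\nu\theta}h(\theta)=1\;,\qquad
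H(\pm e^{\nu\theta})=\pm h(\theta)\;.
\end{equation}
For example, $H(\zeta)=\zeta/(1+\zeta^2/8)$ when $\kappa=0$.

\medskip\noindent{\bf Theorem.} {\it In the limit (\ref{limit}) there are a
time $t_*=\tau+[1+o(1)]\lambda(\lambda+\gamma)/\mu$ and a stationary centered
Gaussian field $F$ of unit variance, with
$\langle F(0)F(x)\rangle=e^{-x^2/2\ell^2}+o(1)$, such that for each $x$
\begin{equation}\label{profile}
\phi(t,x)=\sqrt{|a(t)|}\;H\big(e^{\nu\sigma}F(x)\big)\,[1+o(1)]
\end{equation}
in the following two cases.

(a) Formation. For some $c=c(K)>0$, Eq.~(\ref{profile}) holds uniformly for
$|\sigma|\le c\ln L$, outside an event of probability $O(L^{-4/5})$.

(b) Survival. Fix $\delta>0$ and let $R$ satisfy
$L^{\delta}/\gamma\le R\le L^{-\delta}\ell$. Then Eq.~(\ref{profile}) holds
uniformly for $t_*\le t\le t_*+R$, outside an event of probability
$O(L^{\delta/2}R/\ell)$. Once $\gamma(t-t_*)\ge\ln^2L$, it reduces to
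$\phi=\sqrt{|a|}\,[{\rm sgn}\,F+o(1)]$.

At all these times the density of kinks is
\begin{equation}\label{density}
n_r(t)=\frac{1+o(1)}{2\pi}\sqrt{\frac{\mu}{\lambda}}\;,
\end{equation}
provided that $L^{-4/5}\ell\ll r\ll\ell$ in case (a) and
$L^{\delta/2}R\ll r\ll\ell$ in case (b).}
\medskip

The width of a kink is of order $L^{-1/2}\ell$, so the resolution allowed in
(a) is finer than a single kink. A local nonlinear function of the linear
solution, as in (\ref{profile}), is an approximation which goes back to
Kawasaki, Yalabik and Gunton \cite{kyg} for first order dynamics. Our proof
also borrows the shrinking domains of analyticity used in modulation theory
\cite{ds} and the moving frame along an orbit \cite{hale}.

From now on $t$ and $x$ are measured in units of $\mu^{-1/3}$ and $\phi$ in
units of $\mu^{1/3}/\sqrt2$, and $\gamma,\tau,\lambda,\ell,R$ denote the
rescaled quantities. With $s=t-\tau$ the rescaled field obeys
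\begin{equation}\label{u}
u_{ss}+\gamma u_s=u_{xx}+su-u^3+\eta
\end{equation}
at temperature $e^{-L}$, and $1\le\tau\le e^{o(L)}$. Let $z$ be the solution
without the cubic term. It is continuous, so the energy estimate for $u-z$ in
light cones gives a unique global continuous $u$. By translation invariance we
take $x=0$ in (\ref{profile}). We write $\Lambda=\ln L$. Positive constants
$C,c$ depend only on $K$ and $\delta$, and $\asymp$ means equality up to such
constants. ``Typically'' means outside an event of probability $O(L^{-2})$,
which is negligible in both (a) and (b).

\medskip{\it The linear stage.} Let
$I(p)=\int_0^p(\sqrt{p'+\gamma^2/4}-\gamma/2)\,dp'$ for $p\ge0$ and $I(p)=0$
for $p<0$. This function is convex. At $\hat s=\lambda(\lambda+\gamma)$ we
have $I'(\hat s)=\lambda$ and, by (\ref{defs}), $2I(\hat s)=L$. Moreover
$\lambda\asymp L^{1/3}$ and $\hat s\asymp L^{2/3}$. We work in the cone
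$|x|\le2\hat s-s$, where the ramp is still running.

A free Fourier mode obeys $\tilde z''+\gamma\tilde z'=p\tilde z$ with
$p=s-k^2$. Put $M^2=|\tilde z'|^2+\max(1,|p|)|\tilde z|^2$. The derivative of
$\ln M^2$ is at most $0$ for $p<-1$, at most $2$ for $|p|<1$, and at most
$2I'(p)+1/p$ for $p>1$. Hence
\begin{equation}\label{mode}
M(s)\le CL\,e^{I(s-k^2)-I(s'-k^2)}M(s')\;,\qquad s'\le s\;.
\end{equation}
The retarded Green function $G$ vanishes for $|x|>s-s'$. Thus (\ref{mode}),
the convexity of $I$, the Schwarz inequality and Plancherel's identity give
\begin{equation}\label{green}
\int|G(s,s',x)|\,dx\le e^{I(s)-I(s')+o(L)}\;.
\end{equation}
Eq.~(\ref{mode}) also bounds the spectral density of $M^2$ for the field $z$
by $e^{2I(s-k^2)-L+o(L)}$.

As in Ref.~\cite{ml}, the Fourier transform of $G$ is expressed by Airy
functions. With $p'=s'-k^2$,
\begin{align}
&\tilde G=Y(p)\psi(p')-\pi e^{-\gamma(p-p')/2}
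{\rm Ai}(p+\gamma^2/4)\,{\rm Bi}(p'+\gamma^2/4)\;,\label{airy}\\
&Y(p)=\pi e^{-\gamma p/2-\gamma^3/12}{\rm Bi}(p+\gamma^2/4)\;,\qquad
\psi(p)=e^{\gamma p/2+\gamma^3/12}{\rm Ai}(p+\gamma^2/4)\;.\nonumber
\end{align}
For $p\asymp\hat s$ their standard asymptotics give
\begin{equation}\label{Y}
Y(p)=e^{I(p)+O(\Lambda)}\;,\qquad Y'(p)/Y(p)=I'(p)+O(1/\hat s)\;.
\end{equation}
For $s\ge s_{\rm in}=0.9\,\hat s$ we define the growing part $z_g$ of $z$. Its
modes vanish for $k^2>\hat s/2$ and otherwise equal $Y(s-k^2)\xi_k$, where
\begin{equation}
\xi_k=\big[\psi\tilde z'+(\gamma\psi-\psi')\tilde z\big]_{s=-\tau}
+\int_{-\tau}^\infty\psi(s'-k^2)\,\tilde\eta(s',k)\,ds'\;.
\end{equation}
For $k^2\le\hat s/2$ the difference $z-z_g$ comes from the second term of
(\ref{airy}) and from $Y(p)\int_s^\infty\psi\tilde\eta$. Neither is
exponentially amplified, so its spectral density of $M^2$ is at most
$e^{-L+o(L)}$.

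The spectral density of $\xi_k$ is $e^{-L}V(\tau+k^2)$, where
\begin{equation}
V(\omega)=\Big[\psi^2+\frac{(\gamma\psi-\psi')^2}{\omega}\Big]_{p=-\omega}
+2\gamma\int_{-\omega}^\infty\psi^2\,dp\;.
\end{equation}
Since $\psi''-\gamma\psi'=p\psi$, we find
$V'=-(\gamma\psi-\psi')^2/\omega^2$, which lies between $-V/\omega$ and $0$.
The Airy asymptotics give $V(1)=e^{O(\Lambda)}$. Therefore
$V(\tau)=e^{o(L)}$ and $(1+k^2)^{-1}\le V(\tau+k^2)/V(\tau)\le1$.

It follows that $\langle z_g^2\rangle=e^{2I(s)-L+o(L)}$, so
$\langle z_g^2\rangle=s$ at some time $s_*=[1+o(1)]\hat s$. This defines
$t_*$, and we put $F=z_g(s_*,\cdot)/\sqrt{s_*}$. By (\ref{Y}) and
$\ell^2=4\lambda$, the spectrum of $F$ as a function of $k\ell$ tends to the
normalized Gaussian $e^{-k^2\ell^2/2}$ and is dominated by
$Ce^{-ck^2\ell^2}$. This gives the stated covariance and, for $r\ll\ell$,
\begin{equation}\label{rice}
{\rm Prob}\,[F(0)F(r)<0]=\frac1\pi\arccos\langle F(0)F(r)\rangle
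=[1+o(1)]\frac{r}{\pi\ell}\;.
\end{equation}
In the stated ranges of $r$ the exceptional probabilities in the theorem are
$o(r/\ell)$. We shall see that $H$ preserves sign. Hence (\ref{density})
follows from (\ref{profile}) and (\ref{rice}), and it remains to prove
(\ref{profile}).

We also need pointwise bounds. Suppose that a Gaussian field is stationary in
$x$ and that the spectral density of $|\tilde z'|^2+(1+k^2)|\tilde z|^2$ is at
most $B^2$. Then its mean square increments are at most
$CB^2(|\Delta s|+|\Delta x|)$. By Kolmogorov's criterion its supremum over a
unit square has second moment at most $CB^2$. The cone is covered by
$e^{o(L)}$ squares. With $\alpha(s)=e^{I(s)-L/2}$ we therefore have, typically,
\begin{equation}\label{sup}
|z|\le e^{o(L)}\alpha(s)\;,\qquad\quad
|z-z_g|\le e^{-cL}\alpha(s)\quad(s\ge s_{\rm in})\;.
\end{equation}
Note that $\alpha(s_{\rm in})\le e^{-cL}$. A continuity argument applied to
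$u=z-G*u^3$ with (\ref{green}) gives $|u|\le e^{o(L)}\alpha$ up to
$s_{\rm in}$. The times before $s_{\rm in}$ thus contribute at most
$e^{o(L)}\alpha(s_{\rm in})^2\alpha(s)\le e^{-cL}\alpha(s)$ to $G*u^3$ at any
later $s$.

\medskip{\it Saturation.} For $s\ge s_{\rm in}$ we use the variables
$\sigma=\frac23(s^{3/2}-s_*^{3/2})$, $y=\sqrt{s_*}\,x$ and $U=u/\sqrt s$, and
regard $F$ as a function of $y$. The lengths $\ell$ and $R$ become
$\bar\ell\asymp L^{1/2}$ and $\bar R$, with $\kappa\bar R=\gamma R$ and
$\kappa\le C$. Without noise, Eq.~(\ref{u}) reads ${\cal L}U+U^3=0$, where
\begin{equation}
{\cal L}=\partial_\sigma^2+\Gamma\partial_\sigma-\beta^2\partial_y^2-1+b\;,
\qquad\Gamma=\frac{\gamma}{s^{1/2}}+\frac{3}{2s^{3/2}}\;,\qquad
\beta^2=\frac{s_*}{s}\;,\qquad b=\frac{\gamma}{2s^2}-\frac1{4s^3}\;.
\end{equation}
The speed $\beta$ is decreasing, and
\begin{equation}\label{coeff}
\tfrac12\le\beta\le2\;,\qquad|\Gamma-\kappa|\le C(1+\kappa|\sigma|)/L\;,
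\qquad|b|\le C(\kappa+1/L)/L\;.
\end{equation}

The operator ${\cal L}$ annihilates both $Z=z_g/\sqrt s$ and the homogeneous
mode $g(\sigma)=\beta Y(s)/Y(s_*)$. By (\ref{Y}),
$g'/g=\nu+O((1+|\sigma|)/L)$ and $c\le g'/g\le C$. The field $\Phi=Z/g$ is
entire in $y$ and equals $F$ at $\sigma=0$. Its modes carry the factor
$Y(s-k^2)/Y(s)\le e^{-ck^2\ell^2}$, whose logarithmic $\sigma$-derivative is
$O((1+k^2\ell^2)/L)$. Also
$\Phi_{\sigma\sigma}=\beta^2\Phi_{yy}-(\Gamma+2g'/g)\Phi_\sigma$. Hence
$\Phi$, $L^{1/2}\Phi_y$, $L\Phi_\sigma$ and their first derivatives have
bounded variances for $|{\rm Im}\,y|\le\bar\ell$. The suprema of these three
fields over unit cubes have Gaussian tails, and there are $L^C$ cubes. So
typically
\begin{equation}\label{Phi}
|\Phi|+L^{1/2}|\Phi_y|+L|\Phi_\sigma|\le\Lambda
\end{equation}
for ${\rm Re}\,y$ in the cone and $|{\rm Im}\,y|\le\bar\ell$. We assume
(\ref{sup}) and (\ref{Phi}) from now on. The rest of the proof is
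deterministic.

Let $\|\cdot\|$ be the supremum over a time section of a backward light cone
at fixed ${\rm Im}\,y$, and let $\|w\|_1=\|w\|+\|w_\sigma\|+\|w_y\|$. If
${\cal L}w=f$ with zero data at $s_{\rm in}$, then
\begin{equation}\label{duhamel}
\frac{\|w(\sigma)\|_1}{g(\sigma)}\le
C\int_{\sigma_{\rm in}}^\sigma\frac{\|f(\sigma')\|}{g(\sigma')}\,d\sigma'\;.
\end{equation}
Indeed, $G\ge0$ for $s'\ge0$, as one sees by removing the factor
$e^{-\gamma s/2}$ and iterating d'Alembert's formula. By (\ref{airy}) its
integral over $x$ is at most $Y(s)\psi(s')\le Cs'^{-1/2}Y(s)/Y(s')$. This is
(\ref{duhamel}) for $\|w\|$. Along characteristics the combinations
$w_\pm=w_\sigma\pm\beta w_y$ feel the friction $-\Gamma(w_++w_-)/2$, which
does not increase $\max\|w_\pm\|$. Since $\int|\beta'/\beta|\le C$, we get
$\|w_\pm\|\le C\int(\|w\|+\|f\|)$, and $g'/g\ge c$ completes (\ref{duhamel}).

The energy $E=\frac12h'^2+\frac14(1-h^2)^2$ of the orbit (\ref{h}) starts
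from $\frac14$ and obeys $E'=-\kappa h'^2$. Therefore $|h'|\le h$ and
$0<h\le\sqrt2$, and the derivatives of $h$ are bounded. Further,
\begin{equation}\label{H}
\nu^2\zeta^2H''+\zeta H'-H+H^3=0\;,
\end{equation}
and the odd power series $H=\zeta+O(\zeta^3)$ converges in a disc independent
of $\kappa$. In a smaller disc and on the whole real axis it follows that
$|H|\le C\min(1,|\zeta|)$, $|H'|\le C$, $|H''|\le C|\zeta|$ and
$|\zeta H'-H|\le C|\zeta|^3$. For real $\zeta$, the inequality $|h'|\le h$
also gives $|H|\ge c\min(|\zeta|,|\zeta|^{-1/\nu})$.

Let $v$ solve ${\cal L}v+v^3=0$ with the same data as $Z$ at $s_{\rm in}$. We
compare it with $v_0=Z+\chi(\sigma)[H(Z)-Z]$, where $\chi$ rises smoothly from
$0$ to $1$ during the first unit of $\sigma$. Where $\chi=1$, Eq.~(\ref{H})
gives the identity
\begin{equation}
{\cal L}v_0+v_0^3=H''(Z)\,(Z_\sigma^2-\nu^2Z^2-\beta^2Z_y^2)
-b\,[ZH'(Z)-H(Z)]\;.
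\end{equation}
By (\ref{Phi}) this is at most $C(1+|\sigma|)(\Lambda g)^3/L$ in modulus. The
same bound holds where $\chi<1$, since there $|\sigma|\asymp L$. As long as
$\|v-v_0\|\le\min(1,\Lambda g)$, we have
$\|v^3-v_0^3\|\le C\min(1,\Lambda g)^2\|v-v_0\|$. The integral of
$\min(1,\Lambda g)^2$ is at most $C(\ln\Lambda+\sigma_+)$, where
$\sigma_+=\max(\sigma,0)$. Thus (\ref{duhamel}) and Gronwall's inequality give
\begin{equation}\label{sat}
\|v-v_0\|_1\le\Lambda^CL^{-1}g\,e^{C\sigma_+}\;.
\end{equation}
This closes the continuity argument for real $y$ and $\sigma\le c\Lambda$. It
also does so for $|{\rm Im}\,y|\le\bar\ell$ and $\sigma\le-\Lambda$, where $Z$
stays in the small disc. There $v$ is holomorphic in $y$, as are its Picard
iterates.

Next we restore the noise. Suppose that $|v|\le C$ for $\sigma\ge-\Lambda$ in
the real backward cone of a point with $y=0$ and $\sigma\le\bar\ell$. We have
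$g=e^{o(L)}\alpha$. By (\ref{sup}) and the estimate which follows it, $U-v$
differs by at most $e^{-cL}g$ from the solution of ${\cal L}w=v^3-U^3$ with
zero data. In this cone $\int\|v\|^2d\sigma=o(L)$ and $g\le e^{o(L)}$. So
(\ref{duhamel}) and Gronwall's inequality, applied as long as
$\|U-v\|\le1/L$, give
\begin{equation}\label{noise}
|U-v|\le e^{-cL}
\end{equation}
throughout the cone.

For $|\sigma|\le c\Lambda$, Eq.~(\ref{Phi}) gives
$Z=e^{\nu\sigma}[F+O(\Lambda^3/L)]$. If $c$ is small, (\ref{sat}) and
(\ref{noise}) then yield $U=H(e^{\nu\sigma}F)+O(L^{-9/10})$, while
$|H(e^{\nu\sigma}F)|\ge L^{-17/20}$ whenever $|F|\ge L^{-4/5}$. Since $F(0)$
is a standard normal variable, (a) is proved.

\medskip{\it The homogeneous oscillation.} We turn to (b), whose hypothesis
implies $\kappa\ge cL^{2\delta-1/2}$. The oscillations last until
$\sigma\sim1/\kappa$, which can be a power of $L$, so (\ref{sat}) is no longer
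useful. We first need more information on the orbit ${\bf h}=(h,h')$. Put
\begin{equation}
X={\bf h}'\;,\qquad J=e^{\kappa\theta}X\cdot X\;.
\end{equation}
We have $X'=DX$, where $D$ is the Jacobian of the vector field of (\ref{h}).
It is bounded and has trace $-\kappa$. In particular $|J'/J|\le C$. From
$|X|^2\asymp h'^2+h^2(1-h^2)^2$ and $\frac14-E\le\frac12h^2$ we get
\begin{equation}\label{X}
c\min(E,\tfrac14-E)\le|X|^2\le C\min(E,h^2)\;.
\end{equation}
For $\theta\le0$ we have $h\asymp|X|\asymp e^{\nu\theta}$. For $\theta\ge0$ we
have $\frac12h^2\ge\frac14-E\ge\kappa\int_{-\infty}^0h'^2\ge c\kappa$.

We claim that there is a $\theta_f\in[0,C\Lambda/\kappa]$ such that
\begin{equation}\label{orbit}
E(\theta_f)=o(\kappa)\;,\qquad h(\theta)\le CL^{1/2}|X(\theta)|\;,\qquad
\frac{J(\theta')}{J(\theta)}\le\frac{\Lambda^C}{\kappa(1+\theta_+)}
\qquad(\theta'\le\theta\le\theta_f+1)\;.
\end{equation}
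The two inequalities are clear for $\theta\le0$. For $1\le\kappa\le C$ take
$\theta_f=\ln\Lambda$. The inequalities then follow from $|J'/J|\le C$, and
$E$ decreases to zero uniformly in this compact range of $\kappa$.

Let now $\kappa<1$, and let $\theta_1>0$ be the time at which $E$ reaches a
small constant $E_1$. When $h\le\frac12$ and $|h'/h|\le\frac14$,
\[
(h'/h)'=1-h^2-\kappa h'/h-(h'/h)^2\ge\tfrac7{16}\;.
\]
A visit to the region $h\le\frac12$ therefore consists, at most, of a decay at
a rate of at least $\frac14$, an interval of bounded length, and a growth at a
rate of at least $\frac14$. As $h^2\ge c\kappa$ for $\theta\ge0$, it lasts at
most $C\Lambda$. At any $\theta\le\theta_1$ with $h\ge\frac12$ we have
$|h'|+|h''|\ge c$, so $E$ drops by at least $c\kappa$ in the next unit of
time. Hence $\frac14-E\ge c\kappa(1+\theta/\Lambda)$ on $[0,\theta_1]$. This
gives $\theta_1\le C\Lambda/\kappa$ and, by (\ref{X}),
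$|X|^2\ge c\kappa(1+\theta)/\Lambda$. Since
$J(\theta')/J(\theta)\le C/|X(\theta)|^2$, the inequalities (\ref{orbit}) hold
up to $\theta_1$.

For $\theta\ge\theta_1$ the function $\tilde E=E+\frac\kappa2(h-1)h'$ obeys
$\tilde E\asymp E\asymp|X|^2$ and
$\tilde E'=-\kappa\tilde E\,[1+O(\tilde E^{1/2})]$. Thus
$|X|^2\asymp e^{-\kappa(\theta-\theta_1)}$, and $J(\theta')\le CJ(\theta)$ for
all $\theta'\le\theta$. With $\theta_f=\theta_1+\Lambda/\kappa$ we get
$E(\theta_f)\asymp1/L$, and (\ref{orbit}) is proved.

The orbit extends analytically to a strip of fixed width around the real
$\theta$ axis, and we extend the dot product bilinearly. If $\theta$ is within
a small fixed distance of a real $\bar\theta$, then
$|X(\theta)-X(\bar\theta)|\le C|\theta-\bar\theta||X(\bar\theta)|$. Hence
$|X\cdot X|\asymp|X(\bar\theta)|^2$ and $|J(\theta)|\asymp J(\bar\theta)$. A
complex solution of the forced equation
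$v_{\sigma\sigma}+\kappa v_\sigma-v+v^3=f$ near the orbit can be written as
\begin{equation}\label{frame}
(v,v_\sigma)={\bf h}(\theta)+qX^\perp(\theta)\;,\qquad X^\perp=(-X_2,X_1)\;.
\end{equation}
The coordinates $\theta$ and $q$ obey
\[
(X+qX'^\perp)\,\theta_\sigma+X^\perp q_\sigma
=X+qDX^\perp+O(|q|^2|X|^2)+(0,f)\;.
\]
We take the dot product with $X$ and with $X^\perp$, and use
$X^\perp\cdot DX^\perp=-\kappa X\cdot X-X\cdot X'$. For small $|q|$ the result
is
\begin{equation}\label{tube}
\theta_\sigma=1+O\big(|q|+|f|/|X|\big)\;,\qquad
(Jq)_\sigma=J\;O\big(|q|^2+|f|/|X|\big)\;.
\end{equation}
The second equation has no term linear in $q$. Perturbations are thus
amplified only by the ratio in (\ref{orbit}), instead of exponentially.

\medskip{\it The gradient term.} Outside an event of probability
$O(L^{\delta/2}R/\ell)$ we have $|F(0)|\ge L^{\delta/2}R/\ell$. By symmetry we
take $F(0)>0$. Let $R_0=C_0\bar R$, with a constant $C_0$ to be fixed at the
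end. By (\ref{Phi}), $F(y)/F(0)=1+o(1)$ in the complex disc $|y|\le R_0$.
Define
\[
\bar\theta(\sigma)=\sigma+\nu^{-1}\ln F(0)\;,\qquad
\bar X(\sigma)=|X(\bar\theta(\sigma))|\;,\qquad
\sigma_j=j-\Lambda\;,\qquad \rho=\kappa L^{-1/2}\;.
\]
Let $N$ be the first integer with $\bar\theta(\sigma_N)\ge\theta_f$. Since
$-C\Lambda\le\bar\theta(\sigma_0)<0$, we have $N\le C\Lambda/\kappa\ll R_0$.
For a small constant $\epsilon$ we show by induction on $m\le N$ that
$(v,v_\sigma)$ is holomorphic and
\begin{equation}\label{induction}
|(v,v_\sigma)-{\bf h}(\bar\theta)|\le\epsilon\bar X\qquad\mbox{for}\quad
\sigma=\sigma_m\;,\quad|y|\le R_m=R_0\big(1-\tfrac12\sqrt{m/N}\big)\;.
\end{equation}

At $\sigma_0$, by (\ref{Phi}) and (\ref{sat}), the pair $(v,v_\sigma)$ differs
from ${\bf h}(\sigma_0+\nu^{-1}\ln F(y))$ by at most
$\Lambda^CL^{-1}e^{\nu\sigma_0}$. This is less than $\rho\bar X$, because
$\bar X\asymp e^{\nu\sigma_0}F(0)$ and $F(0)\ge cL^{3\delta/2-1/2}/\kappa$.
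The inverse function theorem gives coordinates (\ref{frame}) with
$\theta-\bar\theta=o(1)$ and $|q|\le C\rho$. In particular (\ref{induction})
holds for $m=0$.

Assume (\ref{induction}) for all $j<m$. By (\ref{coeff}) and (\ref{orbit}),
$h(\bar\theta(\sigma))$ solves ${\cal L}h+h^3=O(\rho\bar X)$. At time
$\sigma_j$, Cauchy's estimate bounds $v_y$ by $\epsilon\bar X$ for
$|y|\le R_j-1$. We integrate the equation for $v-h(\bar\theta)$ along
characteristics for one unit of time, at each fixed ${\rm Im}\,y$. For small
$\epsilon$ this gives a holomorphic solution with
$|(v,v_\sigma)-{\bf h}(\bar\theta)|\le C\bar X$ for
$\sigma_j\le\sigma\le\sigma_{j+1}$ and $|y|\le R_j-3$.

Now fix $y$ with $|y|\le R_m$. Its distance from the edge of the disc just
found is at least $R_j-R_m-3\ge cR_0(m-j)/\sqrt{mN}$. At this point $v$ solves
the forced equation with $f=\beta^2v_{yy}+(\kappa-\Gamma)v_\sigma-bv$. Cauchy's
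estimate for $v_{yy}$ gives
\begin{equation}\label{force}
\frac{|f|}{\bar X}\le C\rho+\frac{CmN}{R_0^2(m-j)^2}\;,\qquad
\sigma_j\le\sigma\le\sigma_{j+1}\;,\quad j<m\;.
\end{equation}
We integrate (\ref{tube}) from $\sigma_0$, as long as $|\theta-\bar\theta|$,
$|q|$ and $\int|q|$ stay below a small constant. By Gronwall's inequality the
term $|q|^2$ then costs only a bounded factor. For
$\sigma_i\le\sigma\le\sigma_{i+1}$ we have $1+\bar\theta_+\ge c(i+1)/\Lambda$,
so (\ref{orbit}) and (\ref{force}) give
\begin{equation}
|q|\le\frac{\Lambda^C}{\kappa(i+1)}\sum_{j=0}^{i}
\Big[\rho+\frac{mN}{R_0^2(m-j)^2}\Big]
\le\frac{\Lambda^C}{\kappa}\Big[\rho+\frac{2N}{R_0^2(m-i)}\Big]\;.
\end{equation}
Here we used $\sum_{j=0}^{i}(m-j)^{-2}\le2(i+1)/[m(m-i)]$. Summation over
$i<m$ yields
\begin{equation}\label{key}
\sup|q|+\int_{\sigma_0}^{\sigma_m}\Big(|q|+\frac{|f|}{\bar X}\Big)d\sigma
\le\Lambda^C\Big[\frac{1}{\kappa L^{1/2}}+\frac1{(\gamma R)^2}\Big]
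\le\Lambda^CL^{-2\delta}\;.
\end{equation}
Hence $q$ and, by (\ref{tube}), $\theta-\bar\theta$ remain $o(1)$ up to
$\sigma_m$, uniformly in $m$. This closes both the continuity argument and the
induction. In view of (\ref{X}) we have shown that
\begin{equation}\label{ring}
|(v,v_\sigma)-{\bf h}(\bar\theta)|\le o(1)\min(h,\sqrt E)\;,\qquad
\sigma_0\le\sigma\le\sigma_N\;,\quad|y|\le R_0/2\;,
\end{equation}
with $h$ and $E$ evaluated at $\bar\theta$.

\medskip{\it Relaxation to the vacuum.} Put $w=v-1$. By (\ref{orbit}),
(\ref{ring}) and Cauchy's estimate, $w^2+w_\sigma^2+w_y^2=o(\kappa)$ at time
$\sigma_N$ on the real interval $|y|\le R_0/3$. For a small constant
$\epsilon$ define
\[
{\cal E}=\tfrac12w_\sigma^2+\tfrac12\beta^2w_y^2+\tfrac14(1-v^2)^2
+\epsilon\kappa ww_\sigma\;,\qquad
S=\beta^2w_y(w_\sigma+\epsilon\kappa w)\;.
\]
As long as $|w|\le\frac14$, we have ${\cal E}\asymp w^2+w_\sigma^2+w_y^2$,
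$\;w(v^3-v)\ge w^2$, and $|S|\le C_1{\cal E}$ with a constant $C_1\ge2$. For
$\sigma\le2\bar R$ we also have $\Gamma=[1+o(1)]\kappa$. Since $\beta'<0$,
\begin{align}
{\cal E}_\sigma-S_y={}&-(\Gamma-\epsilon\kappa)w_\sigma^2
-(\epsilon\kappa\beta^2-\beta\beta')w_y^2-\epsilon\kappa w(v^3-v)
-\epsilon\kappa\Gamma ww_\sigma-bv(w_\sigma+\epsilon\kappa w)\nonumber\\
\le{}&-c\kappa{\cal E}+C\kappa/L^2\;.
\end{align}
Let the ends of the interval move inwards at speed $C_1$. Let $Q$ be the
integral of $e^{-c'\kappa|y-y_0|}{\cal E}$ over it, with $c'=c/(2C_1)$ and any
$y_0$. The boundary terms are nonpositive, so $Q'\le-\frac12c\kappa Q+C/L^2$.
Initially $Q=o(1)$, and $\kappa L^2\to\infty$, so $Q$ stays $o(1)$. Sobolev's
inequality gives $w(y_0)^2\le CQ$ for $y_0$ in the interval. Therefore $|w|$
never reaches $\frac14$, and $v=1+o(1)$. Likewise $h(\bar\theta)=1+o(1)$ after
$\sigma_N$, because $E$ decreases.

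With $C_0=10C_1$ the regions which we have controlled contain the backward
light cone of the point $\sigma=2\bar R$, $y=0$. Hence (\ref{noise}) applies
up to this time, which is later than $t_*+R$. The error $e^{-cL}$ is
negligible because $h(\bar\theta)\ge L^{-C}$ for $\sigma\ge0$. Finally,
$h(\bar\theta)=H(e^{\nu\sigma}F(0))$, and $\gamma(t-t_*)\ge\Lambda^2$ implies
$\sigma\ge\Lambda^2/\kappa\ge\sigma_N$. This proves (b) and completes the
proof of the theorem.

\medskip{\it Scaling laws.} Let us return to the original units. If
$\gamma^3\ll\mu L$, then $\lambda\simeq(3\mu L/4)^{1/3}$ and
\begin{equation}\label{third}
n\simeq\frac1{2\pi}\Big(\frac{2A}{\tau}\Big)^{1/3}
\Big[\frac34\ln\frac{A}{T\tau}\Big]^{-1/6}\;.
\end{equation}
To leading order this is the number of zeros of the linear field found in
Ref.~\cite{ml}. The theorem shows that it is the density of kinks of the
nonlinear field. Nothing happens to it at $\tau=1/\gamma$. Part (b) reaches
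well inside the window $1/\gamma\ll\tau\ll A/\gamma^3$. For instance $A=1$,
$\gamma=\tau^{-3/8}$ and $\ln(1/T)=\tau^{1/2}$ give
$\gamma\ell\asymp L^{1/12}$ as $\tau\to\infty$. Thus at weak noise the law
$n\sim\sqrt{A/\gamma\tau}$ of Ref.~\cite{dz} fails both when the kinks form
and after the field has relaxed. It rests on the assumption that the variance
of a mode needs a time $1/\gamma$ to respond. In fact, after a jump of its
frequency from $\omega_-$ to $\omega_+$, even an undamped mode has the
variance $T(\omega_-^{-2}\cos^2\omega_+t+\omega_+^{-2}\sin^2\omega_+t)$, which
responds within one period.

For general viscosity, the local exponent of the leading term in
(\ref{density}) at fixed $L$ is
\begin{equation}
-\frac{\partial\ln n}{\partial\ln\tau}
=\frac{8\lambda+3\gamma}{12(2\lambda+\gamma)}\;.
\end{equation}
It decreases from $1/3$ to $1/4$ as $\gamma/\lambda$ grows. The crossover lies
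at $\gamma^3\sim\mu\ln(\mu/T)$, later by a logarithm than the estimate
$\gamma^3\sim\mu$ of Refs.~\cite{lz,ml,sz}. Eq.~(\ref{profile}) also fixes the
limiting joint distribution of the signs of $\phi$ at any finite number of
points. For example, the correlation of two signs a distance $x$ apart is
$\frac2\pi\arcsin e^{-x^2/2\ell^2}+o(1)$.

Part (b) excludes the bounce back, except in a vanishing fraction of space
where $F$ is small. This is consistent with Ref.~\cite{ml}, whose Fig.~4 shows
the effect at $\gamma\ell\ll1$. We have not shown that the condition in (b) is
necessary. Nor do we resolve the interior of a wall after the oscillations: a
cluster of an odd number of kinks narrower than $r$ is counted as one.
Annihilation of kinks at times $t-t_*\gtrsim\ell$ is not treated here.

\subsection*{Conclusion.}

At weak noise the nonlinear underdamped model forms kinks with density
$\sqrt{\mu/\lambda}/2\pi$, where $\lambda$ is the growth rate of the
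instability at saturation. Up to a logarithm this scales like $\tau^{-1/3}$
for fast and slow underdamped quenches alike. The domains outlast the
oscillations of the field if their size exceeds $1/\gamma$ by a power of
$\ln(\mu/T)$.

\begin{thebibliography}{99}
\bibitem{kibble} T. W. B. Kibble, J. Phys. A {\bf 9}, 1387 (1976).
\bibitem{zurek} W. H. Zurek, Nature {\bf 317}, 505 (1985).
\bibitem{review} A. del Campo and W. H. Zurek, Int. J. Mod. Phys. A {\bf 29},
1430018 (2014).
\bibitem{lz} P. Laguna and W. H. Zurek, Phys. Rev. Lett. {\bf 78}, 2519
(1997); Phys. Rev. D {\bf 58}, 085021 (1998).
\bibitem{dz} J. Dziarmaga, {\it Density of kinks just after a quench in an
underdamped system}, cond-mat/9803185.
\bibitem{ml} E. Moro and G. Lythe, Phys. Rev. E {\bf 59}, R1303 (1999),
cond-mat/9811032. For the overdamped case see G. D. Lythe, Phys. Rev. E
{\bf 53}, R4271 (1996).
\bibitem{sz} F. Suzuki and W. H. Zurek, {\it Deconstructing symmetry breaking
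dynamics}, arXiv:2511.22583.
\bibitem{felder} G. Felder, L. Kofman and A. Linde, {\it Tachyonic instability
and dynamics of spontaneous symmetry breaking}, hep-th/0106179.
\bibitem{hlr} M. Hairer, K. L\^e and T. Rosati, {\it The Allen-Cahn equation
with generic initial datum}, arXiv:2201.08426.
\bibitem{folino} R. Folino, arXiv:1510.07168; R. Folino, C. Lattanzio and
C. Mascia, arXiv:1607.06796.
\bibitem{kyg} K. Kawasaki, M. C. Yalabik and J. D. Gunton, Phys. Rev. A
{\bf 17}, 455 (1978).
\bibitem{ds} W.-P. D\"ull and G. Schneider, J. Nonlinear Sci. {\bf 19}, 453
(2009); T. Bridges, A. Kostianko and G. Schneider, arXiv:2003.10732.
\bibitem{hale} J. K. Hale, {\it Ordinary Differential Equations} (Wiley, New
York, 1969), Chap.~VI.
\end{thebibliography}

\end{document}
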